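\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\title{The Universal Closure of a Free Metabelian Lie Algebra over a Finite Field: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\proof}{\paragraph{Proof.}}
\newcommand{\eop}{\hfill $\blacksquare$\medskip}
\newcommand{\sFit}{\mathsf{Fit}}
\newcommand{\ucl}{\mathtt{ucl}}
\newcommand{\Fucl}{F\mbox{-}\mathtt{ucl}}
\newcommand{\Hom}{\mathtt{Hom}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\maketitle

\begin{abstract}
Let $F$ be the free metabelian Lie algebra of finite rank $r\ge 2$ over a finite field. We give a short self-contained proof of the theorems of Daniyarova, Kazachkov and Remeslennikov on its universal closure. With and without constants from $F$, and for the original axioms, we obtain:
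\begin{enumerate}
    \item the axiomatisation of the universal closure;
    \item the structure of its finitely generated members;
    \item the decidability of the universal theory.
\end{enumerate}
The main step is an explicit embedding, made of one homomorphism to $F$ and one inner derivation.
\end{abstract}

\tableofcontents

\section{Introduction} \label{sec:1}

This paper concerns the free metabelian Lie algebra $F=F_r$ of finite rank $r\ge2$ over a finite field $k$. In \cite{II} E.~Yu.~Daniyarova, I.~V.~Kazachkov and V.~N.~Remeslennikov axiomatise its universal closure by a collection $\Phi_r$, and by a collection $\Phi'_r$ when constants are allowed. They show that the finitely generated models of $\Phi_r$ embed into split extensions $F\oplus R^s$, where $R=k[x_1,\ldots,x_r]$, and that those of $\Phi'_r$ have the form $F\oplus M$ with $M$ a torsion-free $R$-module. Their work is surveyed in \cite{K}, and we know of no other proof. For free metabelian groups the universal theory had been described by O.~Chapuis \cite{Ch}.

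The proof in \cite{II} rests on the theory of $U$-algebras and their localisations built in \cite{I}. A model of $\Phi_r$ is replaced by a localised Lie algebra, the axioms are transferred to it, its Fitting radical is split, and a descent lemma leads back to the original algebra. We need none of these steps. The axioms give directly a homomorphism $\rho$ from the model to $F$ whose kernel lies in a torsion-free module $N$. Then
$$
u\mapsto \bigl(\rho(u),\ \iota([u,b])\bigr)
$$
is the required embedding, where $b$ is an element outside $N$ and $\iota$ embeds $N$ into a free module. With constants, the same $\rho$ is a retraction onto $F$ and its kernel is $M$.

Section \ref{sec:2} contains two preliminary lemmas. In Section \ref{sec:3} we state the axioms, check them in $F$ and construct the embedding. The main results are stated and deduced in Section \ref{sec:4}:
\begin{itemize}
    \item the structure and axiomatisation theorems (Theorems 4.1, 4.2 and Corollaries 4.1, 4.2 of \cite{II});
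    \item the decidability theorems (Theorems 4.3--4.5 of \cite{II}).
\end{itemize}
In Section \ref{sec:5} we recover, as an application, the classification of irreducible algebraic sets over $F$.

No result of \cite{I} or \cite{II} is assumed in the proof of the main results. We use Hilbert's basis theorem and the Cayley--Hamilton theorem and, for decidability only, the completeness theorem and the classical algorithms for linear systems over polynomial rings.

Two ideas are taken from those papers. Applying the seventh series of axioms to a finite presentation comes from \cite[Lemma 3.8]{II}. The presentation that we use and the substitution (\ref{eq:rho}) both occur in \cite[Section 2.2]{I}. Pairing a homomorphism with a derivation is the usual mechanism of Magnus embeddings. What we add is the observation that these devices give the embedding at once, with no splitting, together with a direct verification of the axioms in $F$.

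\section{Metabelian Lie Algebras and Modules} \label{sec:2}

All Lie algebras are over $k$. We write $A'$ for the commutant of $A$ and $[u,v,w]$ for $[[u,v],w]$. Put $R_n=k[x_1,\ldots,x_n]$ and $R=R_r$.

\subsection{Module Notation} \label{sec:21}

Let $N$ be an abelian ideal of $A$ containing $A'$, and let $b_1,\ldots,b_n$ be a basis of $A$ modulo $N$. The operators $m\mapsto[m,b_i]$ on $N$ commute, so $N$ is an $R_n$-module with $mx_i=[m,b_i]$. For $u\equiv\sum\alpha_ib_i \pmod N$ put $\bar u=\sum\alpha_ix_i$. Then $[m,u]=m\bar u$ for $m\in N$, and the Jacobi identity reads
\begin{equation} \label{eq:jac}
[u,v]\,\bar w=[u,w]\,\bar v-[v,w]\,\bar u .
\end{equation}

If $A$ is finitely generated, then so is the module $N$. Indeed, $A$ is generated by the $b_i$ and a finite subset of $N$. Let $N_0$ be the submodule generated by this subset and all $[b_p,b_q]$. Then $\sum kb_i+N_0$ is a subalgebra, so it equals $A$ and $N_0=N$.

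Recall also that a finitely generated torsion-free $R_n$-module embeds into some $R_n^s$: extend scalars to the field of fractions, choose a basis and clear the denominators of the generators.

\subsection{The Free Algebra and Its Split Extensions} \label{sec:22}

Let $F_n$ be the free metabelian Lie algebra on $a_1,\ldots,a_n$. The notation above applies with $N=F_n'$ and $b_i=a_i$, and the module $F_n'$ is generated by the elements $[a_p,a_q]$. For $n\le r$ we regard $F_n$ as a subalgebra of $F=F_r$. The first lemma is a form of the classical Magnus--Shmel'kin embedding \cite{Sh}.

\begin{lem} \label{lem:free}
Let $e_1,\ldots,e_n$ be the standard basis of $R_n^n$. There is an embedding of modules $F_n'\to R_n^n$ with $[a_p,a_q]\mapsto e_px_q-e_qx_p$. In particular, $F_n'$ is torsion-free, and $[a_1,a_2]\ne0$ if $n\ge2$.
\end{lem}
\proof Let $\sigma:R_n^n\to R_n$ be the $R_n$-linear map with $\sigma(e_i)=x_i$. The bracket $[u,v]=u\sigma(v)-v\sigma(u)$ makes $R_n^n$ a metabelian Lie algebra. The homomorphism $a_i\mapsto e_i$ restricts on $F_n'$ to the required module map.

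By (\ref{eq:jac}), the generator of least index in a product can be moved into the first bracket. So $F_n'$ is spanned over $k$ by the elements $[a_p,a_q]\mu$, where $p>q$ and $\mu$ is a monomial in $x_q,\ldots,x_n$. Take a non-trivial linear combination of them, and the largest $p$ occurring in it. The $e_p$-coordinate of its image is a non-trivial combination of the pairwise distinct monomials $x_q\mu$, and so is not zero. \eop

An \emph{$F$-algebra} is a Lie algebra with a distinguished copy of $F$, and an \emph{$F$-homomorphism} is a homomorphism fixing $F$ pointwise. Let $L$ be the language of Lie algebras over $k$, and let $L_F$ be $L$ with constants for the elements of $F$. The class $\ucl(F)$ consists of the Lie algebras satisfying all universal $L$-sentences true in $F$. The class $\Fucl(F)$ consists of the $F$-algebras satisfying all universal $L_F$-sentences true in $F$.

An $F$-algebra $B$ is \emph{discriminated} by $F$ if, for any finitely many non-zero elements of $B$, some $F$-homomorphism $B\to F$ kills none of them. A solution in $B$ of a finite system of equations and inequations can then be mapped to a solution in $F$. Hence $B$ lies in $\Fucl(F)$, and so in $\ucl(F)$.

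For an $R$-module $M$, the split extension $F\oplus M$ (the \emph{direct module extension} of \cite{I}) is the $F$-algebra with the bracket
$$
[(u,m),(v,m')]=([u,v],\ m\bar v-m'\bar u).
$$
Put $F_{r,s}=F\oplus R^s$. The next lemma corresponds to \cite[Proposition 4.4]{I}.

\begin{lem} \label{lem:discr}
If $M$ is a finitely generated torsion-free $R$-module, then $F\oplus M$ is discriminated by $F$.
\end{lem}
\proof We may assume that $M=R^s$. Every $R$-linear map $\lambda:M\to F'$ gives an $F$-homomorphism $(u,m)\mapsto u+\lambda(m)$. In particular, each $w\in R$ gives the $F$-homomorphism
$$
(u,(t_1,\ldots,t_s))\mapsto u+[a_1,a_2]\,(t_1w+t_2w^2+\cdots+t_sw^s).
$$
Fix a non-zero element $(u,t)$. If $t=0$, it is never killed. Let $t\neq 0$. By Lemma \ref{lem:free} at most one $g\in R$ satisfies $u+[a_1,a_2]g=0$, and the equation $t_1w+\cdots+t_sw^s=g$ has at most $s$ roots $w$ in the domain $R$. Thus each non-zero element is killed for only finitely many $w$, while $R$ is infinite. \eop

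\section{The Axioms and Their Models} \label{sec:3}

We first recall the axioms of \cite{II}. For $\bv=(v_1,\ldots,v_n)$ and $\by=(y_1,\ldots,y_l)$ put
\begin{gather*}
\sFit(u)\equiv\forall y\ [u,y,u]=0, \qquad
\sFit(\by;\bv)\equiv\bigwedge_{i,j}\,[y_j,v_i,y_j]=0,\\
\varphi(\bv)\equiv\bigwedge_{0\ne\alpha\in k^n}\neg\,\sFit(\alpha_1v_1+\cdots+\alpha_nv_n).
\end{gather*}
The last conjunction is finite because $k$ is finite. For $c\in F_n$ let $c(\bv)$ be the term obtained by writing $v_i$ for $a_i$. For $f\in R_n$ let $y\cdot f(\bv)$ be the term obtained by replacing each monomial $x_{i_1}\cdots x_{i_d}$ of $f$ with the left-normed product $[y,v_{i_1},\ldots,v_{i_d}]$.

A \emph{module system over $F_n'$} is a finite system of equations
$$
S:\qquad \sum_{j=1}^l y_jf_{ij}=c_i,\qquad f_{ij}\in R_n,\quad c_i\in F_n'.
$$
It is \emph{consistent} if it has a solution in $F_n'$. It is \emph{$\Delta$-consistent} if it has a solution in the localisation of this module at the ideal $\Delta=(x_1,\ldots,x_n)$. After clearing denominators, $\Delta$-consistency says that
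\begin{equation} \label{eq:delta}
\sum_j z_jf_{ij}=c_if\ \mbox{ for all } i,\quad\mbox{for some } z_j\in F_n' \mbox{ and } f\in R_n \mbox{ with } f(0)=1,
\end{equation}
and we use it only in this form. Let $S(\by;\bv)$ be the conjunction of the Lie equations $\sum_j y_j\cdot f_{ij}(\bv)=c_i(\bv)$.

In the following list the outer universal quantifiers are omitted, $1\le n\le r$ and $\ba=(a_1,\ldots,a_r)$.
\begin{itemize}
\item[$\Phi1$:] $[[v_1,v_2],[v_3,v_4]]=0$.
\item[$\Phi2$:] $[u,v,u]=0\wedge[u,v,v]=0\to[u,v]=0$.
\item[$\Phi3$:] $u\ne0\wedge[u,v]=0\wedge[u,w]=0\to[v,w]=0$.
\item[$\Phi4$:] $\neg\varphi(v_1,\ldots,v_{r+1})$.
\item[$\Phi5$:] $[u,w]\cdot f(\bv)=0\wedge[u,w]\ne0\to\neg\varphi(\bv)$, for each non-zero $f\in R_n$.
\item[$\Phi6$:] $\varphi(\bv)\to c(\bv)\ne0$, for each non-zero $c\in F_n$.
\item[$\Phi7$:] $\varphi(\bv)\wedge\sFit(\by;\bv)\to\neg S(\by;\bv)$, for each module system $S$ over $F_n'$ that is not $\Delta$-consistent.
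\item[$\Phi'5$:] $[u,w]\cdot f(\ba)=0\to[u,w]=0$, for each non-zero $f\in R$.
\item[$\Phi'7$:] $\sFit(\by;\ba)\to\neg S(\by;\ba)$, for each inconsistent module system $S$ over $F'$.
\end{itemize}
The collection $\Phi_r$ consists of $\Phi1$--$\Phi7$. The collection $\Phi'_r$ has $\Phi'5$ and $\Phi'7$ in place of $\Phi5$ and $\Phi7$. All these sentences are universal. A \emph{$\Phi_r$-algebra} is a Lie algebra satisfying $\Phi_r$, and a \emph{$\Phi'_r$-algebra} is an $F$-algebra satisfying $\Phi'_r$.

\begin{rem}
Since $F_1'=0$, the series $\Phi7$ has no instances with $n=1$. In {\rm\cite{II}} the systems are taken over the Fitting radical of $F_n$, which is $F_n'$ unless $n=1$. Admitting also the systems over $F_1$ that have no solution in $F_1$ would change nothing below. The extra axioms hold in $F$, because every element outside $F'$ is sent to $a_1$ by some homomorphism $F\to F_1$.
\end{rem}

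\begin{lem} \label{lem:N}
Let $A$ be a non-abelian Lie algebra satisfying $\Phi1$ and $\Phi3$, and let $N$ be the centraliser of $A'$. Then $N$ is an abelian ideal containing $A'$, and $[m,u]\ne0$ whenever $0\ne m\in N$ and $u\notin N$. The formula $\sFit(u)$ defines $N$, so $\varphi$ expresses linear independence modulo $N$.
\end{lem}
\proof By $\Phi1$ the subspace $N$ contains $A'$, so it is an ideal. Fix a non-zero $c\in A'$. All elements of $N$ commute with $c$, so $N$ is abelian by $\Phi3$. If a non-zero $m\in N$ commutes with $u$, then $u$ commutes with $A'$ by $\Phi3$, that is, $u\in N$. Finally, $[u,y,u]=0$ for all $y$ if $u\in N$, whereas $[u,c,u]=-[c,u,u]\ne0$ if $u\notin N$. \eop

\begin{lem} \label{lem:sound}
The algebra $F$ satisfies $\Phi_r$ and $\Phi'_r$.
\end{lem}
\proof We use throughout that $F'$ is non-zero and torsion-free. Axiom $\Phi1$ holds by definition. Let $u\ne0$ commute with $v$ and $w$. If $u\in F'$, then $\bar v=\bar w=0$, so $[v,w]=0$. If $u\notin F'$, then (\ref{eq:jac}) gives $[v,w]\bar u=0$, and again $[v,w]=0$. This proves $\Phi3$, which implies $\Phi2$. The centraliser of $F'$ is $F'$, so $\varphi$ expresses linear independence modulo $F'$. This gives $\Phi4$. It also gives $\Phi5$ and $\Phi'5$, since linearly independent linear forms are algebraically independent.

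For $\Phi6$ and $\Phi7$, let $\bb=(b_1,\ldots,b_n)$ satisfy $\varphi$. Extend it to a basis $b_1,\ldots,b_r$ modulo $F'$. After applying a linear automorphism of $F$ we may assume that $b_i=a_i+m_i$ with $m_i\in F'$. The endomorphism $\psi:a_i\mapsto b_i$ is $R$-linear on $F'$, and
$$
\psi([a_p,a_q])=[a_p,a_q]+m_px_q-m_qx_p .
$$
So $\psi$ acts on the generators of $F'$ by a matrix $Q$ over $R$ such that $Q(0)$ is the identity matrix. Write $\det(Q-TI)=d-Th(T)$ with $d\in R$ and $h\in R[T]$. Then $d(0)=1$, and by the Cayley--Hamilton theorem the $R$-linear map $\eta=h(\psi):F'\to F'$ satisfies
\begin{equation} \label{eq:CH}
\eta(\psi(m))=md\qquad (m\in F').
\end{equation}
Thus $\psi$ is injective on $F'$. It is the identity modulo $F'$, so it is injective on $F$. As $c(\bb)=\psi(c)$, this proves $\Phi6$.

Now let $n\ge2$ and suppose that $\sFit(\by;\bb)$ holds. Then every $y_j$ lies in $F'$. Otherwise $[y_j,b_i]\bar y_j=0$ would give $[y_j,b_1]=[y_j,b_2]=0$, and so $[b_1,b_2]=0$ by $\Phi3$, contrary to $\Phi6$. For $\bb=\ba$ this already proves $\Phi'7$. Suppose that $S(\by;\bb)$ holds as well, that is, $\sum_jy_jf_{ij}=\psi(c_i)$ for all $i$. By (\ref{eq:CH}),
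$$
\sum_j\eta(y_j)f_{ij}=c_id .
$$
Apply the retraction $F\to F_n$ that kills $a_{n+1},\ldots,a_r$. We obtain (\ref{eq:delta}) with $f=d(x_1,\ldots,x_n,0,\ldots,0)$. So $S$ is $\Delta$-consistent, which proves $\Phi7$. \eop

We come to the main step.

\begin{lem} \label{lem:main}
Every finitely generated $\Phi_r$-algebra $A$ embeds into some $F_{r,s}$.
\end{lem}
\proof If $A$ is abelian, it is finite-dimensional and embeds into the abelian ideal $R$ of $F_{r,1}$. Otherwise take $N$ as in Lemma \ref{lem:N} and a basis $\bb=(b_1,\ldots,b_n)$ of $A$ modulo $N$. Then $\varphi(\bb)$ holds, and $1\le n\le r$ by $\Phi4$.

\medskip\noindent\emph{Step 1: the module $N$.} Let $0\ne m\in N$ and $0\ne f\in R_n$. Then $[m,b_1]\ne0$ by Lemma \ref{lem:N}, so $mfx_1=[m,b_1]f\ne0$ by $\Phi5$. Thus the finitely generated $R_n$-module $N$ is torsion-free. Fix an $R_n$-linear embedding $\iota:N\to R_n^s\subseteq R^s$.

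\medskip\noindent\emph{Step 2: a module map $N\to F_n'$.} Let $m_1,\ldots,m_l$ generate $N$. By Hilbert's basis theorem they have finitely many defining relations $\sum_jm_jf_{ij}=0$. Write $[b_p,b_q]=\sum_jm_jh_{pqj}$ and consider the module system
$$
S:\qquad \sum_jy_jf_{ij}=0\quad(\mbox{all } i),\qquad \sum_jy_jh_{pqj}=[a_p,a_q]\quad(1\le p,q\le n).
$$
For $y_j=m_j$ the formulas $\sFit(\by;\bb)$ and $S(\by;\bb)$ hold in $A$. By $\Phi7$, therefore, $S$ is $\Delta$-consistent. Take $z_j$ and $f$ as in (\ref{eq:delta}). By the first group of equations, $m_j\mapsto z_j$ defines an $R_n$-linear map $\lambda:N\to F_n'$. By the second group, $\lambda([b_p,b_q])=[a_p,a_q]f$.

\medskip\noindent\emph{Step 3: a homomorphism $A\to F$.} Write $f=1+\sum_{t=1}^nx_tg_t$ with $g_t\in R_n$. Extend $\lambda$ to a $k$-linear map $\rho:A\to F$ by
\begin{equation} \label{eq:rho}
\rho(b_p)=a_p+\sum_t[a_p,a_t]g_t .
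\end{equation}
Then $\overline{\rho(u)}=\bar u$ for all $u\in A$. Since $\lambda$ is $R_n$-linear, $\rho$ preserves every bracket with an entry in $N$. For the remaining brackets, (\ref{eq:jac}) gives
\begin{align*}
[\rho(b_p),\rho(b_q)]&=[a_p,a_q]+\sum_t\bigl([a_p,a_t]x_q-[a_q,a_t]x_p\bigr)g_t\\
&=[a_p,a_q]\Bigl(1+\sum_tx_tg_t\Bigr)=\rho([b_p,b_q]).
\end{align*}
So $\rho$ is a homomorphism, and its kernel lies in $N$.

\medskip\noindent\emph{Step 4: the embedding.} Put $\delta(u)=\iota([u,b_1])$. By (\ref{eq:jac}) with $w=b_1$,
$$
\delta([u,v])=\delta(u)\bar v-\delta(v)\bar u .
$$
Hence $u\mapsto(\rho(u),\delta(u))$ is a homomorphism $A\to F\oplus R^s$. If $u$ is in its kernel, then $u\in N$ and $0=\delta(u)=\iota(u)x_1$, so $u=0$. \eop

\begin{lem} \label{lem:const}
Every finitely generated $\Phi'_r$-algebra $A$ is $F$-isomorphic to $F\oplus M$ for a torsion-free $R$-module $M$.
\end{lem}
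\proof Take $N$ as in Lemma \ref{lem:N}. No non-trivial linear combination of the $a_i$ commutes with $[a_1,a_2]$. So the $a_i$ are independent modulo $N$, and by $\Phi4$ they form a basis modulo $N$. Run Steps 1--3 with $\bb=\ba$, using $\Phi'5$ and $\Phi'7$ in place of $\Phi5$ and $\Phi7$. This time $S$ is consistent, so we take $f=1$ and all $g_t=0$. Then $\rho(a_p)=a_p$, so $\rho$ is a retraction onto $F$. Its kernel $M$ is a submodule of $N$, hence abelian and torsion-free, and $A=F\oplus M$. \eop

\section{The Universal Closures of $F_r$} \label{sec:4}

\subsection{Statements} \label{sec:41}

The following results are those of \cite[Section 4]{II}. As before, $k$ is finite, $r\ge2$ and $F=F_r$.

\begin{thm} \label{thm:1}
For a finitely generated Lie algebra $A$ the following are equivalent:
\begin{enumerate}
    \item $A\in\ucl(F)$;
    \item $A$ satisfies $\Phi_r$;
    \item $A$ embeds into $F_{r,s}$ for some $s$.
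\end{enumerate}
\end{thm}

\begin{thm} \label{thm:2}
For a finitely generated $F$-algebra $A$ the following are equivalent:
\begin{enumerate}
    \item $A\in\Fucl(F)$;
    \item $A$ satisfies $\Phi'_r$;
    \item $A$ is $F$-isomorphic to $F\oplus M$ for a torsion-free $R$-module $M$.
\end{enumerate}
The module $M$ is then finitely generated.
\end{thm}

\begin{cor} \label{cor:ax}
The class $\ucl(F)$ is the class of all $\Phi_r$-algebras, and $\Fucl(F)$ is the class of all $\Phi'_r$-algebras.
\end{cor}

\begin{thm} \label{thm:3}
The sets $\Phi_r$ and $\Phi'_r$ are recursive, and the universal theories of $F$ in $L$ and in $L_F$ are decidable. In particular, one can decide whether a finite system of equations with coefficients in $F$ has a solution in $F$.
\end{thm}

\subsection{Proofs} \label{sec:42}

\paragraph{Proof of Theorems \ref{thm:1} and \ref{thm:2}.}
In both theorems $1\Rightarrow2$ is Lemma \ref{lem:sound}. The implications $2\Rightarrow3$ are Lemmas \ref{lem:main} and \ref{lem:const}. If $F\oplus M$ is generated by finitely many pairs $(u_i,m_i)$, then it equals its subalgebra $F\oplus\sum m_iR$, so $M$ is finitely generated. Now $3\Rightarrow1$ follows from Lemma \ref{lem:discr}, since universal sentences pass to subalgebras. \eop

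\paragraph{Proof of Corollary \ref{cor:ax}.}
A structure satisfies a universal sentence if and only if all its finitely generated substructures do. So two universally axiomatised classes with the same finitely generated members coincide. \eop

\begin{rem}
Lemmas {\rm\ref{lem:main}} and {\rm\ref{lem:const}} use neither $\Phi2$ nor $\Phi6$, so both may be dropped from both collections. For $\Phi6$ in the language $L_F$ this is noted in {\rm\cite{II}}.
\end{rem}

\paragraph{Proof of Theorem \ref{thm:3}.}
We use the following classical result (see \cite{Se}). Given a finite linear system over $R_n$, one can decide whether it has a solution in $R_n$ and, if it is homogeneous, compute a finite generating set of its module of solutions.

By Lemma \ref{lem:free}, equality in $F_n$ is decidable. So only the recursiveness of $\Phi7$ and $\Phi'7$ needs proof. For a module system $S$ over $F_n'$, let $I_S$ be the ideal of those $f\in R_n$ for which the equations $\sum_jy_jf_{ij}=c_if$ have a common solution in $F_n'$. Write each $y_j$ as a combination of the $[a_p,a_q]$ with unknown coefficients, treat $f$ as one more unknown, and pass to $R_n^n$ by Lemma \ref{lem:free}. This gives a homogeneous linear system over $R_n$, and $I_S$ is the projection of its module of solutions to the coordinate $f$. Hence we can compute generators of $I_S$. The system $S$ is consistent if and only if $1\in I_S$. It is $\Delta$-consistent if and only if some generator has a non-zero constant term. Both conditions are decidable.

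By Corollary \ref{cor:ax} and the completeness theorem, a universal sentence is true in $F$ if and only if it is provable from a recursive set of axioms. This set consists of the axioms of Lie algebras over $k$ together with $\Phi_r$ or, in $L_F$, together with $\Phi'_r$ and the diagram of $F$. So the true universal sentences can be enumerated. The false ones can be enumerated by searching $F$ for counterexamples. Hence both theories are decidable. Finally, the insolubility of a finite system of equations is a universal sentence of $L_F$. \eop

\section{Application to Irreducible Algebraic Sets} \label{sec:5}

For completeness we derive the geometric results of \cite[Section 5]{II}, along the same lines as there. We use the notions of \cite{BMR}, in the form given for Lie algebras in \cite{K}.

The coordinate algebra $\Gamma(Y)$ of a non-empty algebraic set $Y$ over $F$ is the $F$-algebra of polynomial functions on $Y$. It determines $Y$ up to isomorphism, and the points of $Y$ correspond to the $F$-homomorphisms $\Gamma(Y)\to F$. The set $Y$ is irreducible when it is not a finite union of proper algebraic subsets, that is, when $\Gamma(Y)$ is discriminated by $F$. Conversely, every finitely generated $F$-algebra discriminated by $F$ is some $\Gamma(Y)$: take for $Y$ the images of a generating tuple under all $F$-homomorphisms to $F$. The dimension of an irreducible set is the supremum of the lengths of strict chains of its irreducible algebraic subsets.

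\begin{cor}
Up to $F$-isomorphism, the coordinate algebras of irreducible algebraic sets over $F$ are the algebras $F\oplus M$ with $M$ finitely generated and torsion-free. The corresponding set is $\Hom_R(M,F')$, each map being identified with its values on a fixed generating tuple of $M$. Its dimension is the rank of $M$.
\end{cor}
\proof The first assertion follows from Theorem \ref{thm:2} and Lemma \ref{lem:discr}. The centraliser of $F'$ in $F\oplus M$ is $F'\oplus M$. So an $F$-homomorphism $F\oplus M\to F\oplus M_1$ restricts to an $R$-linear map $F'\oplus M\to F'\oplus M_1$ and induces the identity on the quotient $F/F'$. For $M_1=0$ this identifies the points with $\Hom_R(M,F')$.

A proper inclusion of irreducible sets gives such a homomorphism that is surjective and not injective. Its restriction has the same two properties, and the modules are torsion-free, so $M_1$ has smaller rank than $M$. Conversely, if $M$ has rank $d>0$, then it has a torsion-free quotient of rank $d-1$, which defines a proper irreducible subset. \eop

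\end{document}
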